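\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\MM}{\mathbb M}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}

\title[Interacting electrons in the pieces model]{Interacting electrons in the pieces model: long range interactions and higher order asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study fermions on a line cut into pieces by a Poisson process, interacting through a repulsive pair potential $U$, in the thermodynamic limit at small density $\rho$. Klopp and Veniaminov computed the first correction to the free ground state energy per particle when $U$ decays, roughly, faster than $|x|^{-4}$. We compute it for every $U$ that is integrable at infinity, with no condition near the origin and with a remainder $O(\rho^2|\log\rho|^3)$. Their decay condition turns out to be necessary for their formula, and tails $|x|^{-s}$ exhibit transitions at $s=4$ and $s=3$. We then expand the energy to all orders for rapidly decaying potentials. For finite range potentials, the expansion converges. For a tail $|x|^{-s}$, $s>1$, $s\ne2$, it holds exactly as far as its coefficients are absolutely convergent integrals, that is, for the terms of order less than $2s+1$.
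\end{abstract}

\maketitle

\section{Introduction: the model and the results}

The points of a Poisson process of intensity one cut $[0,L]$ into open intervals $\Delta_k$, the \emph{pieces}. The one-particle Hamiltonian of the pieces, or Luttinger--Sy, model \cite{LS} is the direct sum of their Dirichlet Laplacians. Other intensities reduce to this one by scaling \cite[section 2.1]{KV}. Throughout the paper, three parameters $\lambda,\ell,z$ are linked by
\[
\lambda=\pi^2\ell^{-2},\qquad z=e^{-\ell}.
\]
The integrated density of states at energy $\lambda$ is $z/(1-z)$. It equals $\rho$ when $\ell$ is the \emph{Fermi length} $\ell_\rho:=\log(1+1/\rho)$.

\subsection{The interacting system}
Our standing assumption on the pair potential is
\begin{description}
\item[(HI)] $U:\R\to[0,+\infty]$ is even and Borel, and $\int_r^\infty U<\infty$ for some $r\ge1$.
\end{description}
Hard cores are allowed. Let $E^U_\omega(L,n)$ be the infimum of
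\begin{equation}\label{form}
\int|\nabla\Psi|^2+\int W|\Psi|^2,\qquad W(x)=\sum_{i<j}U(x_i-x_j),
\end{equation}
over normalized antisymmetric $\Psi\in H^1_0((\bigcup_k\Delta_k)^n)$. The ground state energy per particle is
\[
\cE^U(\rho):=\lim_{L\to\infty,\ n/L\to\rho}E^U_\omega(L,n)/n .
\]
For small $\rho$, this limit exists almost surely and is deterministic (see \cite{V,KV} and, in the present generality, Proposition~\ref{pressure}).

Integrability cannot be dropped. Indeed, for $j\le n/2$, at least $n/4$ particles lie within $4jL/n$ of their $j$-th right neighbor. If $U$ is non increasing on $(0,\infty)$, this gives $W\ge\frac n4\sum_{j\le n/2}U(4jL/n)$, so that $\cE^U=+\infty$ unless (HI) holds.

Klopp and Veniaminov \cite[Theorem 1.3]{KV} proved that
\begin{equation}\label{KV}
\cE^U(\rho)=\cE^0(\rho)+\pi^2\gamma_*\,\rho\,\ell_\rho^{-3}(1+o(1))\qquad(\rho\to0),
\end{equation}
with a constant $\gamma_*$ recalled below, when $U\in L^p(\R)$ for some $p>1$ and
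\begin{equation}\label{HU}
x^3\int_x^\infty U\longrightarrow0\qquad(x\to\infty).
\end{equation}
For bounded and compactly supported $U$, Ognov \cite{O} obtained an approximation with error $O(\rho^{2-\delta})$ for every $\delta>0$.

\subsection{Two terms for every integrable potential}
For a finite family $S$ of disjoint bounded intervals, let $E(S,n)$ be the ground state energy of $n$ electrons in the pieces $S$, and set
\[
G(S)=G_\ell(S):=\max_{n\ge0}\,\bigl(\lambda n-E(S,n)\bigr).
\]
We write $G^0$ when $U=0$. A family of $k$ pieces is described, from left to right, by its lengths and gaps $(l_1,a_1,l_2,\dots,a_{k-1},l_k)$. Let $\sigma$ be the measure $\delta_0+da$ on $[0,\infty)$ and define
\begin{multline}\label{B}
B(\ell):=\int_{2\ell}^\infty e^{2\ell-l}\bigl(G^0(l)-G(l)\bigr)dl\\
+\int_{[\ell,2\ell]^2}\int e^{2\ell-l-l'}\bigl(G(l)+G(l')-G(l,a,l')\bigr)\sigma(da)\,dl\,dl'.
\end{multline}

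\begin{Th}\label{T1}
Assume {\rm(HI)}. Then $B$ is non negative and bounded on $[1,\infty)$ and, as $\rho\to0$,
\[
\cE^U(\rho)=\cE^0(\rho)+\rho\,B(\ell_\rho)+O(\rho^2\ell_\rho^3).
\]
\end{Th}

To leading order, $B$ is determined by two problems for two electrons. In the first, they share a piece. Introduce the scattering length
\begin{equation}\label{scat}
\fa:=\inf\Bigl\{\int_0^\infty\bigl(f'^2+\tfrac12Uf^2\bigr)u^2du\ ;\ f\in H^1_{\rm loc}(0,\infty),\ f(+\infty)=1\Bigr\}\in[0,+\infty].
\end{equation}

\begin{Pro}\label{same}
Assume {\rm(HI)} and let $5\pi^2l^{-2}+I(l)$ be the ground state energy of two electrons in a piece of length $l$. Then $l^3I(l)\to10\pi^2\fa$ as $l\to\infty$. One has $\fa>0$ unless $U=0$ a.e.
\end{Pro}

This extends \cite[Proposition 1.4]{KV}, where the limit is called $\gamma$. The constant in \eqref{KV} is $\gamma_*=1-e^{-\gamma/8\pi^2}$. Accordingly, we set $\gamma_*:=1-e^{-5\fa/4}$ for all $U$.

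In the second problem, one electron is placed in each of the two pieces $(l,a,l')$. Write the ground state energy as $\pi^2l^{-2}+\pi^2l'^{-2}+J(l,a,l')$ and set
\[
J_\ell(a):=J(\ell,a,\ell),\qquad \tau:=\pi^2\ell^{-3},\qquad \beta(\ell):=\int_0^\infty\bigl(1-e^{-J_\ell(a)/\tau}\bigr)da .
\]

\begin{Th}\label{T2}
Assume {\rm(HI)} and that $U$ does not vanish a.e. Then, as $\rho\to0$,
\[
\cE^U(\rho)=\cE^0(\rho)+\pi^2\bigl(\gamma_*+\beta(\ell_\rho)\bigr)\,\rho\,\ell_\rho^{-3}\,(1+o(1)).
\]
\end{Th}

The new term $\beta$ is the second virial coefficient of a classical gas with pair potential $J_\ell$ at temperature $\tau$. This effective temperature comes from the exponential law of the lengths.

Let $\nu$ be the convolution of $2\sin^2(\pi x)\mathbf 1_{[0,1]}(x)$ with itself, and let $v_s(\alpha):=\int_0^2(\alpha+v)^{-s}\nu(v)dv$.

\begin{Cor}\label{C}
Under the assumptions of Theorem~\ref{T2}, formula \eqref{KV} holds if and only if \eqref{HU} does. If $U(x)\sim gx^{-s}$ at $+\infty$ with $g>0$, then
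\[
\frac{\cE^U(\rho)-\cE^0(\rho)}{\rho}\sim
\begin{cases}
\pi^2\gamma_*\,\ell_\rho^{-3}& s>4,\\[2pt]
\bigl(\pi^2\gamma_*+g\int_0^\infty v_4\bigr)\,\ell_\rho^{-3}& s=4,\\[2pt]
\bigl(g\int_0^\infty v_s\bigr)\,\ell_\rho^{1-s}& 3<s<4,\\[2pt]
\bigl(\pi^2\int_0^\infty(1-e^{-gv_3/\pi^2})\bigr)\,\ell_\rho^{-2}& s=3,\\[2pt]
\Gamma(1-1/s)\,g^{1/s}\pi^{2-2/s}\,\ell_\rho^{3/s-3}& 1<s<3.
\end{cases}
\]
\end{Cor}

\subsection{The higher order terms}
Set $\phi(S):=\sum_{T\subset S}(-1)^{|S\setminus T|}G(T)$, so that $G(S)=\sum_{T\subset S}\phi(T)$. For $3\le K\le\infty$, define
\begin{equation}\label{bk}
b_k^K(\ell):=\int_{[0,\infty)^{k-1}}\int_{(\ell,K\ell)^k}\phi(l_1,a_1,\dots,l_k)\prod_{i=1}^ke^{\ell-l_i}dl_i\prod_{i=1}^{k-1}\sigma(da_i).
\end{equation}
This coefficient involves $k$ pieces carrying at most $2K$ electrons each (Lemma~\ref{apriori}). As for the Mayer series of a classical gas, the natural expansion is that of the pressure, and the energy is its Legendre transform. For $2\le N\le\infty$, we thus set
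\[
\cE_N(\rho):=\sup_{|\ell-\ell_\rho|\le1}\Bigl(\frac{\pi^2}{\ell^2}-\frac1\rho\sum_{k=1}^Nb_k^{N+1}(\ell)\,e^{-k\ell}\Bigr).
\]

\begin{Th}\label{T3}
Assume {\rm(HI)} and one of the following conditions at $+\infty$:
\begin{enumerate}
\item[(i)] $U(x)=O(x^{-s})$ with $s>2$;
\item[(ii)] $U(x)\sim gx^{-s}$ with $g>0$ and $1<s<2$.
\end{enumerate}
Let $N$ be an integer with $2\le N<2s+1$. For $k\le N$ and $\ell$ large, the integral $b_k^{N+1}(\ell)$ converges absolutely and is $O(\ell^3)$. For every $\delta>0$,
\[
\cE^U(\rho)=\cE_N(\rho)+O\bigl(\rho^N\ell_\rho^3+\rho^{2s-\delta}\bigr).
\]
In particular, if $U$ decays faster than any power, then $\cE^U(\rho)=\cE_N(\rho)+O(\rho^N\ell_\rho^3)$ for all $N\ge2$.

If $U$ has compact support, then, for small $\rho$, the series in $\cE_\infty(\rho)$ converges absolutely and $\cE^U(\rho)=\cE_\infty(\rho)$.
\end{Th}

The threshold $2s+1$ is sharp in the following sense.

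\begin{Pro}\label{div}
Assume $cx^{-s}\le U(x)\le Cx^{-s}$ for large $x$, with $c>0$ and $s>1$. If $k\ge2s+1$, the integral \eqref{bk} is not absolutely convergent, whatever $\ell$ and $K$.
\end{Pro}

\subsection{Discussion and perspectives}
In \cite[section 1.3.3]{KV}, it is suggested that, when \eqref{HU} fails, the main correction comes from moving electrons that are alone in their piece. Corollary~\ref{C} confirms that these electrons dominate for $s<4$. For $3<s<4$, however, the correction is linear in $g$: it is their interaction energy when they are left in place. Their displacement affects the leading term only for $s\le3$.

The proofs in \cite{KV,O} are carried out at fixed particle number. For finite range potentials, Ognov groups the long pieces into non interacting chains. He sketches an expansion to higher orders under the assumption that the energy of a chain is convex in its number of particles, which he uses for at most two particles. We borrow the chains, but we fix the chemical potential $\lambda$. No convexity is then needed, and the pieces shorter than $\ell$ are empty whatever the range of $U$. The main difficulty is that, for long range potentials, all the remaining pieces are coupled, and an arbitrarily weak coupling may change the occupations.

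Several tools are classical: the equivalence of ensembles \cite{R}, the expansion of a functional of a point process in iterated differences \cite{Bl}, and the sharing of kinetic energy among pairs, in the spirit of \cite{D}. Lemma~\ref{wegner} is a many-body estimate of Wegner type \cite{W}. For the role of the scattering length in one-dimensional gases without disorder, see \cite{ARS}.

Some questions remain open. For $s=2$, and for general integrable $U$, we do not go beyond Theorem~\ref{T1}. We do not know whether, for a power law, the expansion continues past the order $2s+1$ with conditionally convergent coefficients. The reduced density matrices, also studied in \cite{KV,O}, are not considered here.

\subsubsection*{Outline of the paper}
Section~\ref{s2} reduces the problem to the computation of a pressure. Theorems~\ref{T1} and~\ref{T2} and Corollary~\ref{C} are proved in section~\ref{s3}, Theorem~\ref{T3} and Proposition~\ref{div} in section~\ref{s4}. Section~\ref{s5} contains the deterministic estimates used in section~\ref{s3}, including Proposition~\ref{same}.

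\section{Preliminary results}\label{s2}

The positive constants $c,C$ may depend on $U$, $r$ and $K$, but not on $\ell\ge1$ or on the volume. We identify a piece with its index $i$. Its length is $l_i$, and $d_{ij}$ is the distance between the pieces $i$ and $j$.

\subsection{Occupations}
As in \cite[section 3.1]{KV}, the form \eqref{form} is a direct sum over the \emph{occupations} $Q=(Q_i)_{i\in S}$. The summand $Q$ is the same form on $H^1_0(\Omega_Q)$, where $\Omega_Q$ is the set of ordered configurations with $Q_i$ points in the piece $i$. This form is closed, though possibly not densely defined, and has discrete spectrum. Its lowest eigenvalue satisfies
\[
E(S,Q)\ge E^0(S,Q)=\sum_i\pi^2P(Q_i)\,l_i^{-2},\qquad P(q):=1^2+\dots+q^2 .
\]
An \emph{optimizer} is a ground state of an occupation $Q$ such that $\lambda|Q|-E(S,Q)=G(S)$.

To \emph{erase} some particles of a state means to condition on their positions and average. This gives a mixture of states of the other particles, whose joint law is unchanged. The energy decreases by the kinetic energy of the erased particles and by all the interactions in which they take part.

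\begin{Le}\label{apriori}
An optimizer satisfies $P(Q_i)\le Q_i(l_i/\ell)^2$, and its one-particle density is at most $\pi Q_i/\ell$ on the piece $i$. In particular, $Q_i\le2l_i/\ell$. Moreover, $Q_i=0$ if $l_i<\ell$, $Q_i\le1$ if $l_i\le1.5\,\ell$, and $Q_i\le2$ if $l_i\le2.1\,\ell$.
\end{Le}

\begin{proof}
Let $\mathcal T_i\ge\pi^2P(Q_i)l_i^{-2}$ be the kinetic energy in the piece $i$. Erasing the particles of this piece cannot increase $\lambda n-E$, so $\mathcal T_i\le\lambda Q_i$. The inequality $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ on $H^1(\R)$ bounds the density by $(Q_i\mathcal T_i)^{1/2}$.
\end{proof}

The set function $G$ is non negative and non decreasing. It is subadditive because $U\ge0$. Also, $G(l)\le G^0(l)=\sum_{q\ge1}(\lambda-\pi^2q^2l^{-2})_+\le\lambda l/\ell$, and $G(l)=G^0(l)$ for $l\le2\ell$.

Fix an integer $K\ge3$ and call a piece \emph{active} if $\ell<l_i<K\ell$. Set $w_{ij}:=w(d_{ij})$ for $i\neq j$ and $w_{ii}:=0$, where
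\[
w(d):=4\pi^2K^2\ell^{-2}\quad(d<r),\qquad w(d):=4\pi^2K^2\ell^{-1}\int_d^{d+2K\ell}U\quad(d\ge r).
\]
By (HI),
\begin{equation}\label{wint}
\sup_{d\ge0}\int w(d+a)\,\sigma(da)\le C .
\end{equation}
Given a partition into blocks, a pair of pieces is \emph{cut} if they lie in different blocks.

\begin{Le}\label{cut}
For any partition of a family $S$ of active pieces into blocks $A$,
\[
0\le\sum_AG(A)-G(S)\le\sum_{\{i,j\}\ \rm cut}w_{ij}.
\]
In particular, $0\le-\phi(\{i,j\})\le w_{ij}$.
\end{Le}

\begin{proof}
The first inequality is subadditivity. For the second, take an optimizer in each block. For each cut pair with $d_{ij}<r$, erase the particles of one of the two pieces, at a cost at most $2K\lambda$. In the product of the resulting states, any other cut pair contributes an interaction at most $2K\cdot2\pi K\ell^{-1}\int_{d_{ij}}^{d_{ij}+2K\ell}U$, by Lemma~\ref{apriori}.
\end{proof}

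\subsection{Counting the pieces}
Let $S_m$ be the family of the first $m$ pieces of the half-line. Their lengths are independent exponential variables. The laws of the sums of $j$ such variables, $j\ge0$, add up to $\sigma$. Hence, for a non negative function $F$ of the lengths and gaps,
\begin{equation}\label{camp}
\frac1m\,\EE\sum_{T\subset S_m,\ |T|=k}F(T)\le\int F\ \prod_{i=1}^ke^{-l_i}dl_i\prod_{i=1}^{k-1}\sigma(da_i),
\end{equation}
and the left hand side tends to the right hand side as $m\to\infty$. Let $S_m^{\rm a}$ be the set of active pieces of $S_m$. Lemma~\ref{apriori} and subadditivity give
\begin{equation}\label{long}
0\le\EE\bigl[G(S_m)-G(S^{\rm a}_m)\bigr]\le m\int_{K\ell}^\infty e^{-l}G^0(l)\,dl\le Cmz^K .
\end{equation}

\subsection{The pressure}
By the subadditive ergodic theorem \cite{Ki}, $G(S_m)/m$ converges a.s.\ and in $L^1$ to a constant $p(\lambda)$. All these functions are convex in $\lambda$, so a.s.\ the convergence holds for all $\lambda$. One has $0\le p\le p^0$, where
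\[
p^0(\lambda)=\int_0^\infty e^{-l}G^0(l)\,dl,\qquad (p^0)'(\lambda)=\frac z{1-z}.
\]

\begin{Pro}\label{pressure}
For $0<\rho<\sup p'$, the limit $\cE^U(\rho)$ exists a.s.\ and
\[
\rho\,\cE^U(\rho)=p^*(\rho):=\sup_{\lambda>0}\bigl(\lambda\rho-p(\lambda)\bigr).
\]
\end{Pro}

\begin{proof}
The energy decreases when the domain grows, and $[0,L]$ contains $L(1+o(1))$ pieces. We may thus work with $E(S_m,n)$, $n/m\to\rho$. The lower bound follows from $E(S_m,n)\ge\lambda n-G(S_m)$.

Split $S_m$ into its first $\lfloor\theta m\rfloor$ pieces and the others. Take optimizers of the two parts for chemical potentials $\lambda_1$ and $\lambda_2$. Erase the particles in the pieces longer than $M$ and in the pieces within distance $r$ of the junction. By Lemma~\ref{apriori} and the law of large numbers, at most $\eps_Mm+o(m)$ particles are lost, where $\eps_M\to0$ as $M\to\infty$. The remaining densities are bounded. So, in the product state, the interaction between the two parts is at most $C_M\int_r^\infty\min(u,2m)U(u)du=o(m)$. For $\lambda_1=\lambda_2$, this and subadditivity show that $G$ of the second part is $(1-\theta)mp+o(m)$.

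Let now $p$ be differentiable at $\lambda_1$ and $\lambda_2$. By convexity, the particle number and the energy per piece of the $j$-th optimizer converge to $p'(\lambda_j)$ and $p^*(p'(\lambda_j))$. Up to arbitrarily small errors, the product state has the corresponding convex combination of densities, and at most that combination of energies. For $\rho<\rho'<\sup p'$, the point $(\rho',p^*(\rho'))$ is a limit of such combinations: pick $\lambda$ with $\rho'\in\partial p(\lambda)$ and let $\lambda_1\uparrow\lambda$, $\lambda_2\downarrow\lambda$. Erasing the particles in excess gives $\limsup E(S_m,n)/m\le p^*(\rho')$. Finally, let $\rho'\downarrow\rho$.
\end{proof}

\section{The two term asymptotics for the ground state energy}\label{s3}

In this section, $K=3$.

\subsection{The pressure to second order}

\begin{Pro}\label{second}
Under {\rm(HI)}, one has $p(\lambda)=p^0(\lambda)-z^2B(\ell)+O(z^3\ell^3)$.
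\end{Pro}

\begin{proof}
Let $S$ be the set of pieces of $S_m$ with length in $(\ell,2\ell)$. Isolate each active piece longer than $2\ell$ by means of Lemma~\ref{cut}. With \eqref{wint}--\eqref{long}, this gives
\[
\EE\,G(S_m)=\EE\,G(S)+m\int_{2\ell}^\infty e^{-l}G(l)\,dl+O(mz^3).
\]
For $i\in S$ and $A\subset S$, set
\begin{gather*}
h_i:=G(l_i)=\lambda-\pi^2l_i^{-2},\qquad \delta_i:=\min\bigl(h_i,\,4\pi^2l_i^{-2}-\lambda\bigr),\\
\Phi(A):=G(A)-\sum_{i\in A}h_i-\sum_{\{i,j\}\subset A}\phi(\{i,j\}),\qquad
Y(A):=\sum_{\substack{i,j,k\in A\\ j\ne k}}w_{ij}w_{ik}.
\end{gather*}
By \eqref{camp}, it suffices to prove that $\EE|\Phi(S)|\le Cmz^3\ell^3$. Note that $\EE\,Y(S)\le Cmz^3$ by \eqref{wint} and \eqref{camp}, and that
\begin{equation}\label{weg1}
\int_\ell^{2\ell}\mathbf 1_{\delta_i\le\eps}\,e^{-l_i}dl_i\le Cz\ell^3\eps\qquad(\eps\ge0).
\end{equation}

\emph{Step 1: weakly coupled families.} In the piece $i$ alone, an occupation other than $1$ gives $\lambda n-E\le h_i-\delta_i$. Writing $J_{ij}=J(l_i,d_{ij},l_j)$, we deduce that
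\begin{equation}\label{pair}
\phi(\{i,j\})=-J_{ij}\qquad\text{if }J_{ij}\le\min(\delta_i,\delta_j).
\end{equation}
Assume that $\sum_{j\in A}w_{ij}\le\delta_i$ for all $i\in A$. Then $d_{ij}\ge r$ and $J_{ij}\le w_{ij}$ in $A$ (Lemma~\ref{two}), so \eqref{pair} applies to all pairs. We claim that
\begin{equation}\label{reg}
|\Phi(A)|\le C\ell^2Y(A).
\end{equation}
The lower bound on $G(A)$ follows from Proposition~\ref{many}. For the upper bound, take any occupation $Q$ and let $A_1=\{i\,;\,Q_i=1\}$. Drop the interactions between distinct pieces that are not both in $A_1$. Proposition~\ref{many} for $A_1$ yields
\[
\lambda|Q|-E(A,Q)\le\sum_{i\in A}h_i-\sum_{i\in A\setminus A_1}\delta_i-\sum_{\{i,j\}\subset A_1}J_{ij}+C\ell^2Y(A).
\]
As $\delta_i\ge\sum_{j\in A\setminus\{i\}}J_{ij}$, this proves \eqref{reg}.

\emph{Step 2: a partition of $S$.} Let $w_i=\sum_{j\in S}w_{ij}$. Call a pair \emph{resonant} if $\min(\delta_i,\delta_j)<2w_{ij}$. A piece that belongs to no resonant pair is \emph{regular} if $w_i\le\delta_i$, and \emph{marginal} otherwise. The regular pieces form one block. Each resonant pair that meets no other resonant pair forms a block. All the other blocks are singletons. Since $\Phi$ vanishes on singletons and on pairs, Lemma~\ref{cut} and \eqref{reg} give
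\[
|\Phi(S)|\le C\ell^2Y(S)+\sum_{\{i,j\}\ \rm cut}w_{ij}.
\]
A cut pair either contains a marginal piece or shares exactly one piece with a resonant pair. Hence the last sum is at most $\Sigma_1+\Sigma_2$, where
\[
\Sigma_1=\sum_{i\ \rm marginal}w_i,\qquad
\Sigma_2=\sum_{i,j,k\ \rm distinct}\mathbf 1_{\delta_i<2w_{ij}}\,(w_{ik}+w_{jk}).
\]

\emph{Step 3: expectations.} A marginal piece satisfies $2\max_jw_{ij}\le\delta_i<w_i$. Thus $w_i^2\le2\sum_{j\ne k}w_{ij}w_{ik}$. The numbers $(w_{ij})_j$ do not depend on $l_i$. Integrating over $l_i$ first, we get from \eqref{weg1}
\[
\EE\,\Sigma_1\le Cz\ell^3\sum_{i=1}^m\EE\sum_{j\ne k}w_{ij}w_{ik}\le Cmz^3\ell^3 .
\]
For $\Sigma_2$, we use \eqref{camp}. Suppose that $k$ lies between $i$ and $j$, with gaps $a,a'$. Integration over $l_i$ leaves $Cz\ell^3w(a+l_k+a')(w(a)+w(a'))$, to which \eqref{wint} applies twice. In the other cases, integrate first over the gap adjacent to $k$ using \eqref{wint}, then over $l_i$ using \eqref{weg1}, then over $d_{ij}$. The two remaining lengths contribute a factor $z^2$. So $\EE\,\Sigma_2\le Cmz^3\ell^3$, and the proof is complete.
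\end{proof}

\subsection{The proof of Theorem~\ref{T1}}
The bounds $0\le B\le C$ follow from Lemma~\ref{cut} and \eqref{wint}. Let $\lambda_\rho=\pi^2\ell_\rho^{-2}$ and let $\mathcal I$ be the interval of those $\lambda$ for which $|\ell-\ell_\rho|\le1$. On $\mathcal I$, one has $z\asymp\rho$ and $(p^0)''\asymp\rho\ell_\rho^3$. Hence
\begin{equation}\label{conc}
\lambda\rho-p^0(\lambda)\le\rho\,\cE^0(\rho)-c\rho\ell_\rho^3(\lambda-\lambda_\rho)^2,
\end{equation}
with equality at $\lambda_\rho$. At the ends of $\mathcal I$, the last term is of order $\rho\ell_\rho^{-3}$, while $p^0-p=O(\rho^2)$. The concave function $\lambda\rho-p(\lambda)$ is therefore smaller at both ends than at $\lambda_\rho$. Thus, for small $\rho$, one has $\rho<\sup p'$ and
\begin{equation}\label{leg}
\rho\,\cE^U(\rho)=\max_{\lambda\in\mathcal I}\bigl(\lambda\rho-p(\lambda)\bigr).
\end{equation}

Let $D(\lambda)$ be $z^2B(\ell)$ with the square $[\ell,2\ell]^2$ in \eqref{B} replaced by the fixed square $(0,2\ell_\rho-2)^2$. The integrand vanishes when a length is below $\ell$, so $D=z^2B+O(\rho^3)$ on $\mathcal I$. We claim that $D$ is Lipschitz on $\mathcal I$ with constant $C\rho^2\ell_\rho^3$.

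The slope of $\lambda\mapsto G(S)$ is the particle number of an optimizer. So the derivative of $G^0(l)-G(l)$ is $O(l/\ell)$, and it vanishes for $l<2\ell$. This contributes $O(\rho^2)$. The derivative of $\phi(\{i,j\})$ is bounded, and it vanishes when a length is below $\ell$. By \eqref{pair}, it also vanishes when $w_{ij}<\min(\delta_i,\delta_j)$, because $J_{ij}$ does not depend on $\lambda$. By \eqref{weg1} and \eqref{wint}, it contributes $O(\rho^2\ell_\rho^3)$. This proves the claim.

Since $\sup_x(C\rho^2\ell_\rho^3|x|-c\rho\ell_\rho^3x^2)=O(\rho^3\ell_\rho^3)$, Proposition~\ref{second}, \eqref{conc} and \eqref{leg} give
\[
\rho\,\cE^U(\rho)=\rho\,\cE^0(\rho)+D(\lambda_\rho)+O(\rho^3\ell_\rho^3).
\]
As $e^{-\ell_\rho}=\rho/(1+\rho)$, Theorem~\ref{T1} follows.\qed

\subsection{The proof of Theorem~\ref{T2}}
As $\gamma_*>0$, it suffices to show that $B(\ell)=\tau(\gamma_*+\beta(\ell))(1+o(1))$. Let $t_0=10\log\ell$. Up to an error $O(\ell^{-10})$, we may restrict the integrals in \eqref{B} to $l\le2\ell+t_0$ and to $l,l'\le\ell+t_0$ respectively. By Lemma~\ref{apriori}, at most two electrons are then involved.

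For $l=2\ell+t$, one has $G^0(l)-G(l)=\min(\lambda-4\pi^2l^{-2},I(l))$. Uniformly in $t\le t_0$, $\lambda-4\pi^2l^{-2}\sim\tau t$ and, by Proposition~\ref{same}, $I(l)/\tau\to5\fa/4$. The first integral is thus asymptotic to $\tau\int_0^\infty e^{-t}\min(t,5\fa/4)dt=\tau\gamma_*$.

For $l=\ell+t$ and $l'=\ell+t'$, one has
\[
G(l)+G(l')-G(l,a,l')=\min\bigl(h,h',J(l,a,l')\bigr),
\]
where $h=\lambda-\pi^2l^{-2}\sim2\tau t$ and $h'\sim2\tau t'$. Truncating $J$ at $\ell^{-2}$ does not change this minimum. Uniformly in the constant $y\ge0$,
\[
\int_{[0,t_0]^2}e^{-t-t'}\min(h,h',y)\,dt\,dt'=(1+o(1))\,\tau\bigl(1-e^{-y/\tau}\bigr).
\]
The function $\tau(1-e^{-y/\tau})$ is increasing, concave, $1$-Lipschitz and zero at $0$. Apply Lemma~\ref{comp} with the shift $t_0$. It shows that the Lebesgue part of $\sigma$ contributes $\tau\beta(1+o(1))+o(\tau)$. Next, average the upper bound of that lemma over the shifts in $[t_0,2t_0]$. This shows that the atom of $\sigma$ contributes at most $2\tau\beta/t_0+o(\tau)$. Theorem~\ref{T2} is proved.\qed

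\subsection{The proof of Corollary~\ref{C}}
The same averaging gives $1-e^{-J_\ell(a)/\tau}\le2\beta/t_0+o(1)$ uniformly in $a$. Therefore
\[
\beta(\ell)=(1+o(1))\int_r^\infty\bigl(1-e^{-J_\ell(a)/\tau}\bigr)da+o(1).
\]
The free ground state, used as a trial function, gives $J_\ell(a)\le V_\ell(a):=\int_0^2U(a+\ell v)\nu(v)dv$. Note that $\nu(v)\le Cv^5$, and that $\nu\ge c$ on $[1/2,3/2]$.

Under \eqref{HU}, the quantity $\ell^3\int_{r+\ell v}^\infty U$ is bounded by $Cv^{-3}$ and tends to $0$ for each $v>0$. So $\int_r^\infty V_\ell=o(\tau)$ and $\beta\to0$, which gives \eqref{KV}.

Conversely, \eqref{KV} forces $\beta\to0$. For $j\ge2$, let $M_j$ be the integral of $U$ over $[j\ell/2,(j+1)\ell/2]$, and let $a\in[(j-2)\ell/2,(j-1)\ell/2]$. Replace $U$ by a smaller potential supported in the first interval, with integral $\min(M_j,c_0/\ell)$. For small $c_0$, Lemma~\ref{two} gives $J_\ell(a)\ge c\min(M_j/\ell,\ell^{-2})$. Hence
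\[
\beta(\ell)\ge c\,\ell\sum_{j\ge2}\min(1,\ell^2M_j)\ge c\min\Bigl(\ell,\ \ell^3\int_\ell^\infty U\Bigr),
\]
and \eqref{HU} follows.

Finally, let $U\sim gx^{-s}$ with $1<s\le4$, and enlarge $r$ so that $U\le Cx^{-s}$ on $[r,\infty)$. Put $a=\alpha\ell$ if $s\ge3$, and $a=\alpha\ell^{3/s}$ if $s<3$. For fixed $\alpha>0$, one has $w(a)=O(\ell^{-3})$. By Lemma~\ref{two}, $J_\ell(a)\sim V_\ell(a)$, which is asymptotic to $g\ell^{-s}v_s(\alpha)$ in the first case and to $g\ell^{-3}\alpha^{-s}$ in the second. For $a\ge r$, constant multiples of these expressions bound $J_\ell(a)$. The functions $v_s$ and $\min(1,\alpha^{-s})$ are integrable, so dominated convergence gives the stated formulas. For the last one, use $\int_0^\infty(1-e^{-y\alpha^{-s}})d\alpha=\Gamma(1-1/s)y^{1/s}$.\qed

\section{From a gap estimate to the higher order terms}\label{s4}

In sections~\ref{s41}--\ref{s43}, we assume (i) or (ii) of Theorem~\ref{T3} and set $K=N+1$. We enlarge $r$ so that $U\le Cx^{-s}$ on $[r,\infty)$ and, in case (ii), $U\ge cx^{-s}$ there.

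For a family $T$ of active pieces, consider the Hamiltonian minus $\lambda$ times the particle number on
\[
\bigotimes_{i\in T}\ \bigoplus_{q=0}^{2K}\ \bigwedge\nolimits^qL^2(\Delta_i).
\]
Its lowest eigenvalue is $-G(T)$. Let $\Gamma_T\ge0$ be the difference between its two lowest eigenvalues, counted with multiplicity. Let $\varrho_T$ be the one-particle density of the normalized ground state projector. On this space, the interaction between two pieces at distance $d\ge r$ has norm at most $Cd^{-s}$.

For a family $S$ of $k$ active pieces, $\MM$ denotes integration against $\prod e^{\ell-l_i}dl_i$ over $(\ell,K\ell)^k$, the gaps being fixed.

\subsection{The gap estimate}\label{s41}

\begin{Le}\label{wegner}
Fix $k$ and $\theta\in(0,1)$. For large $\ell$, uniformly in the gaps, $\MM\,\Gamma_T^{-\theta}\le C_{k,\theta}\,\ell^3$ for every non empty $T\subset S$.
\end{Le}

\begin{proof}
Fixing the lengths in $S\setminus T$, we may assume $T=S$. Call $Q$ \emph{relevant} if $E(S,Q)\le\lambda(|Q|+1)$ for some value of the lengths. We prove the following for relevant $Q$, uniformly in the lengths and gaps:
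\begin{enumerate}
\item[(a)] the second eigenvalue with occupation $Q$ is at least $E(S,Q)+c\ell^{-2}$;
\item[(b)] $E(S,Q)$ is Lipschitz in $l_i$, with derivative $-2\pi^2P(Q_i)l_i^{-3}+o(\ell^{-3})$ a.e.
\end{enumerate}
These facts imply the lemma. Indeed, suppose $\Gamma_S\le\eps$, where $\eps\ell^2$ is small. By (a), there are relevant $Q\ne Q'$ such that
\[
\bigl|E(S,Q)-E(S,Q')-\lambda(|Q|-|Q'|)\bigr|\le\eps .
\]
Pick $i$ with $Q_i\ne Q'_i$ and fix the other lengths. By (b), this inequality confines $l_i$ to an interval of length $C\ell^3\eps$. The number of pairs $(Q,Q')$ is bounded. So $\MM\,\mathbf 1_{\Gamma_S\le\eps}\le C\ell^3\eps$, a bound which is trivial for larger $\eps$. It remains to integrate in $\eps$.

\emph{Proof of {\rm(a)}.} Let $\eta=1/(8K+4)$, and let $W_0$ be the interaction associated with the potential $U\mathbf 1_{|x|<\eta\ell}$. We claim that, within bounded distance of $\Omega_Q$,
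\begin{equation}\label{split}
W=W_0+c_Q+W_1,\qquad c_Q\text{ constant},\quad\sup|W_1|=o(\ell^{-2}).
\end{equation}
In case (i), take $c_Q=0$. In case (ii), consider two consecutive particles, lying in pieces at distance $d$, with $d=0$ if they share a piece. Where they are closer than $r$, one of them is within $r$ of a point at which the wave function vanishes. The Poincar\'e inequality and the lower bound on $U$ thus give $1\le C(d+\ell)^sE(S,Q)$. For relevant $Q$, this forces $d\ge c\ell^{2/s}\gg\ell$. This bound persists for all values of the lengths, since these change $d$ by $O(\ell)$. Hence $W_0=0$, and each pair potential is $gd^{-s}(1+o(1))=gd^{-s}+o(\ell^{-2})$. This proves \eqref{split}.

Let $\psi$ and $\psi_0$ be non negative ground states on $\Omega_Q$, with and without interaction. Rescale each piece to unit length and approximate $\psi_0$ in $H^1$ by a fixed function of compact support. On this support, all the distances between particles are at least a constant times $\ell$. There, $W_0=O(\ell^{-s})$ in case (i) and $W_0=0$ in case (ii). Hence $E(S,Q)=E^0(S,Q)+c_Q+o(\ell^{-2})$. As $W_0\ge0$ and the free gap is at least $c\ell^{-2}$, we obtain (a), together with
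\begin{equation}\label{close}
\|\psi-\psi_0\|+\ell\,\|\nabla(\psi-\psi_0)\|=o(1).
\end{equation}

\emph{Proof of {\rm(b)}.} Since $U$ has no regularity, we stretch the piece $i$ without changing any short distance. Its particles cut it into spacings $y_0,\dots,y_{Q_i}$, one of which is at least $4\eta l_i$. Take a smooth partition of unity $(\chi_j)$ on the closed unit simplex such that $\chi_j$ vanishes where the $j$-th coordinate is below $2\eta$. Replace $y_j$ by $y_j+t\chi_j(y/l_i)$, and translate by $t$ everything to the right of the piece. For small $|t|$, this defines a diffeomorphism $F_t(x)=x+tX(x)$ from $\Omega_Q$ onto the domain with length $l_i+t$. The field $X$ extends to the whole space, with derivatives of order $j$ of size $O(\ell^{-j})$. A distance between two particles changes only if it exceeds $2\eta\ell$. So $W_0\circ F_t=W_0$ on $\Omega_Q$.

Put $\psi^t=(\psi\,|\det DF_t|^{-1/2})\circ F_t^{-1}$ and extend all functions by zero. Then $\|\psi^t\|=1$ and
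\[
\|\psi^t-\psi\|\le C|t|\,(\|\nabla\psi\|+\ell^{-1})\le C|t|/\ell .
\]
By \eqref{split}, the potential energy changes by $o(\ell^{-3})|t|$. By the chain rule,
\[
\|\nabla\psi^t\|^2=\|\nabla\psi\|^2+t\,\mathfrak q(\psi)+O(t^2),
\]
where $\mathfrak q$ is a quadratic form with $|\mathfrak q(f)|\le C\ell^{-1}(\|\nabla f\|^2+\ell^{-2}\|f\|^2)$. By \eqref{close}, $\mathfrak q(\psi)=\mathfrak q(\psi_0)+o(\ell^{-3})$. Moreover, $\|\nabla\psi_0^t\|^2$ is at least the free energy at length $l_i+t$, with equality at $t=0$. So $\mathfrak q(\psi_0)=-2\pi^2P(Q_i)l_i^{-3}$. We have shown that
\[
E|_{l_i+t}\le E|_{l_i}-2\pi^2P(Q_i)l_i^{-3}\,t+o(\ell^{-3})|t|+O(t^2)
\]
for all $l_i$ and for small $t$ of either sign. Exchanging the roles of $l_i$ and $l_i+t$ gives (b).
\end{proof}

\subsection{Distant blocks}
Write $V(\varrho,\varrho')=\iint U(x-y)\varrho(x)\varrho'(y)\,dx\,dy$.

\begin{Le}\label{blocks}
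Let a family $S$ of active pieces be partitioned into blocks at mutual distances at least $r$. Let $w_A$ be the sum, over $A'\neq A$, of the norms of the interactions between $A$ and $A'$. Then
\[
\Bigl|G(S)-\sum_AG(A)+\sum_{\{A,A'\}}V(\varrho_A,\varrho_{A'})\Bigr|\le3\sum_Aw_A\min\Bigl(1,\frac{w_A}{\Gamma_A}\Bigr).
\]
If there are two blocks, then $\|\varrho_S-\varrho_A-\varrho_{A'}\|_1\le C|S|\min\bigl(1,w_A/\min(\Gamma_A,\Gamma_{A'})\bigr)$.
\end{Le}

\begin{proof}
Let $Z$ be the quantity between the absolute values. The product state shows that $Z\ge0$. Let $\Psi$ be a ground state for $S$, and let $\Pi_A$ be the ground state projector of the block $A$. Set $x_A=\|(1-\Pi_A)\Psi\|$ if $\Gamma_A>0$, and $x_A=1$ otherwise. Let $O$ be a bounded operator acting on two blocks $A,A'$. Its expectations in $\Psi$ and in the product state differ by at most $3\|O\|(x_A+x_{A'})$. Hence
\[
0\le Z\le\sum_A\bigl(3w_Ax_A-\Gamma_Ax_A^2\bigr),
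\]
which gives the first bound. For two blocks, it also gives $x_A+x_{A'}\le6w_A/\min(\Gamma_A,\Gamma_{A'})$. The second bound follows by taking for $O$ the sum over the particles of a function bounded by $1$.
\end{proof}

\subsection{The proof of Theorem~\ref{T3} under (i) or (ii)}\label{s43}
By \eqref{leg}, it suffices to prove that, for $k<2s+1$, the integral $b_k=b_k^K$ converges absolutely and is $O(\ell^3)$, and that
\begin{equation}\label{pexp}
p(\lambda)=\sum_{1\le k<2s+1}b_k(\ell)z^k+O\bigl(z^K+z^{2s+1-\delta}\bigr).
\end{equation}
Choose $\theta<1$ close to $1$ and $\eps>0$ small, so that $s':=\theta s>1$, the interval $[2s'+1,2s+1)$ contains no integer, and $2s'(1-\eps)>2s-\delta$. Set $R=z^{\eps-1}$ and fix an integer $k_0\ge(2s+1)/\eps$. The constants may now depend on these choices. An error $O(z\ell^3R^{-2s'}+z^{2s+1})$ is acceptable in \eqref{pexp}.

The \emph{chains} of a family of active pieces are the blocks obtained by splitting it at all the gaps larger than $R$. With sums running over the chains of $S$, define
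\[
\tilde G(S):=\sum_AG(A)-\sum_{\{A,A'\}}V(\varrho_A,\varrho_{A'}),\qquad\tilde\varrho_S:=\sum_A\varrho_A .
\]
Define $\tilde\phi$ and $\tilde b_k$ from $\tilde G$ as $\phi$ and $b_k$ were defined from $G$. Set $\partial\varrho_S=\sum_{T\subset S}(-1)^{|S\setminus T|}\varrho_T$, and likewise $\partial\tilde\varrho_S$. Let $d_1\ge d_2$ be the two largest gaps of $S$, with $d_2=0$ if $|S|=2$.

\emph{Step 1: replacing $G$ by $\tilde G$.} For a chain $A$ of $S_m^{\rm a}$, one has $w_A\le C|A|X_A$. Here $X_A$ is the sum of $d^{-s}\mathbf 1_{d>R}$ over the active pieces outside the convex hull of $A$, and $d$ is their distance to $A$. For a given set of indices $A$, the variable $X_A$ is independent of the lengths of the pieces in this hull. As in \eqref{camp}, and since $zR\le1$,
\[
\EE X_A^2\le C\bigl(zR^{1-2s}+z^2R^{2-2s}\bigr)\le CR^{-2s}.
\]
Apply Lemma~\ref{blocks}. Bound the sum over the chains by the sum over all families of active pieces whose gaps are at most $R$. In \eqref{camp}, the families with $k$ pieces have total weight at most $z(2z^\eps)^{k-1}$. For $k\le k_0$, bound the summand by $3w_A^{1+\theta}\Gamma_A^{-\theta}$ and use Lemma~\ref{wegner}. For $k>k_0$, bound it by $3w_A$. This yields
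\[
\EE\,\bigl|G(S^{\rm a}_m)-\tilde G(S^{\rm a}_m)\bigr|\le Cm\bigl(z\ell^3R^{-2s'}+z^{2s+1}\bigr).
\]

\emph{Step 2: expanding $\tilde G$.} Let $|S|=k$ and suppose that a gap larger than $R$ splits $S$ into $A$ and $A'$. For $T\subset S$,
\[
\tilde G(T)=\tilde G(T\cap A)+\tilde G(T\cap A')-V(\tilde\varrho_{T\cap A},\tilde\varrho_{T\cap A'}),\qquad
\tilde\varrho_T=\tilde\varrho_{T\cap A}+\tilde\varrho_{T\cap A'} .
\]
Taking alternating sums gives
\begin{equation}\label{tphi}
\tilde\phi(S)=-V(\partial\tilde\varrho_A,\partial\tilde\varrho_{A'}),\qquad\partial\tilde\varrho_S=0 .
\end{equation}
So $\tilde\phi(S)=0$ if $d_2>R$, and $|\tilde\phi(S)|\le C^kd_1^{-s}$ if $d_1>R$. In all cases, $|\tilde\phi(S)|\le C^k$. Thus the integral of $|\tilde\phi|$ is at most $C^kR^{k-1}$. By \eqref{camp} and dominated convergence, $\EE\,\tilde G(S_m^{\rm a})/m\to\sum_k\tilde b_kz^k$. The terms with $k>k_0$ add up to $O(z^{2s+1})$.

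\emph{Step 3: comparing the coefficients.} Clearly $\tilde b_1=b_1$. Let $2\le k\le k_0$, and let a gap $d\ge r$ split $S$ into $A$ and $A'$. For $T\subset S$, Lemmas~\ref{wegner} and~\ref{blocks} give
\begin{align}
\MM\,\bigl|G(T)-G(T\cap A)-G(T\cap A')+V(\varrho_{T\cap A},\varrho_{T\cap A'})\bigr|&\le C\ell^3d^{-2s'},\label{e1}\\
\MM\,\|\varrho_T-\varrho_{T\cap A}-\varrho_{T\cap A'}\|_1&\le C\ell^3d^{-s'}.\label{e2}
\end{align}
Split at the largest gap. The alternating sum of \eqref{e1} yields
\begin{equation}\label{e3}
\MM\,\bigl|\phi(S)+V(\partial\varrho_A,\partial\varrho_{A'})\bigr|\le C\ell^3d_1^{-2s'} .
\end{equation}
If $d_2\ge r$ and this gap lies in $A$, say, the alternating sum of \eqref{e2} for the family $A$ yields $\MM\|\partial\varrho_A\|_1\le C\ell^3d_2^{-s'}$. Using trivial bounds for gaps smaller than $r$, we get
\[
\MM\,|\phi(S)|\le C\ell^3(1+d_1)^{-s'}(1+d_2)^{-s'} .
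\]
The integral of this bound over $\{d_2\le1\}$ is $O(\ell^3)$. For $\Lambda\ge1$, its integral over $\{\Lambda\le d_2\le2\Lambda\}$ is $O(\ell^3\Lambda^{k-1-2s'})$. Two cases arise.
\begin{itemize}
\item If $k<2s+1$, the exponent is negative. Then $b_k$ converges absolutely and is $O(\ell^3)$, and the region $\{d_2>R\}$ contributes $O(\ell^3R^{k-1-2s'})$ to it.
\item If $k\ge2s+1$, the exponent is positive. Then the integral of $\MM|\phi|$ over $\{d_2\le R\}$ is $O(\ell^3R^{k-1-2s'})$.
\end{itemize}
The partition of $T\subset S$ into chains does not depend on the lengths of the pieces of $T$. So Lemmas~\ref{wegner} and~\ref{blocks} also give
\[
\MM\,|G(T)-\tilde G(T)|\le C\ell^3R^{-2s'},\qquad\MM\,\|\varrho_T-\tilde\varrho_T\|_1\le C\ell^3R^{-s'};
\]
for the second bound, one splits off one chain at a time. Use the first bound when $d_1\le R$. When $d_1>R$, use the second one with \eqref{tphi} and \eqref{e3}. This yields
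\[
\MM\,|\phi(S)-\tilde\phi(S)|\le C\ell^3R^{-s'}\max(d_1,R)^{-s'},
\]
whose integral over $\{d_2\le R\}$ is $O(\ell^3R^{k-1-2s'})$. Since $\tilde\phi=0$ for $d_2>R$, we conclude that $\tilde b_k=b_k+O(\ell^3R^{k-1-2s'})$ if $k<2s+1$, and $\tilde b_k=O(\ell^3R^{k-1-2s'})$ otherwise. As $z^kR^{k-1}\le z$, the three steps and \eqref{long} prove \eqref{pexp}.\qed

\subsection{The proof of Theorem~\ref{T3} for finite range}
Let $U$ vanish on $[r,\infty)$. Then $G$ is additive across any gap of size at least $r$. So $\phi(S)=0$ unless all the gaps are smaller than $r$ and all the lengths are at least $\ell$. Moreover, $|\phi(S)|\le2^k\sum_iG^0(l_i)$. The integral of $|\phi|$ in $b_k^\infty$ is thus at most $Ck2^k(1+r)^{k-1}$. If $2(1+r)z<1$, then \eqref{camp} and dominated convergence give $p=\sum_kb_k^\infty z^k$. We conclude by \eqref{leg}.\qed

\subsection{The proof of Proposition~\ref{div}}
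Here the constants depend on $\ell$ and $k$. For large $R$, take all the gaps in $[R,2R)$, take $l_2,\dots,l_k\in[1.2\,\ell,1.3\,\ell]$, and take $l_1$ such that $0<h_1:=\lambda-\pi^2l_1^{-2}<c_0R^{-s}$. An optimizer for $T\subset S$ has at most one electron per piece. It occupies every piece $j\ge2$ of $T$, since filling such a piece gains $c-O(R^{-s})$. If $T$ contains such a piece, the optimizer leaves the piece $1$ empty. Indeed, erasing an electron there would gain at least $cR^{-s}-h_1$, which is positive for small $c_0$.

Thus $G(T)=G(T\setminus\{1\})$ unless $T=\{1\}$, and $|\phi(S)|=h_1$. The region considered contributes at least $cR^{k-1-2s}$ to the integral of $|\phi|$. For $k\ge2s+1$, the sum over $R=2^j$ diverges.\qed

\section{Electrons in a given family of pieces}\label{s5}

In this section, $\psi_0$ is the positive free ground state of the problem at hand. We use the ground state representation: the energy of $f\psi_0$, measured from the free ground state energy, is $\int(|\nabla f|^2+Wf^2)\psi_0^2$.

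\subsection{One electron in each piece}

\begin{Le}\label{two}
Place one electron in each of the pieces $(l,a,l')$, where $l,l'\in[\ell,2\ell]$. Assume $2\ell^{-1}\int_a^{a+l+l'}U\le w<\infty$. Let $J=J(l,a,l')$ and $V=\int W\psi_0^2$. For normalized $\psi$, let $\kappa=\|\nabla\psi\|^2-\|\nabla\psi_0\|^2$. Then
\begin{enumerate}
\item[(a)] $(1-C\ell^2w)V\le J\le V\le w$;
\item[(b)] the non negative ground state satisfies $\kappa\le C\ell^2w^2$ and $\|\psi-\psi_0\|\le C\ell^2w$;
\item[(c)] $\theta\kappa+\int W|\psi|^2\ge J-C\ell^2w^2(\theta^{-1}-1)$ for all $\psi$ and all $\theta\in(0,1]$.
\end{enumerate}
\end{Le}

\begin{proof}
The bounds $J\le V\le w$ are clear. Let $\psi^\perp$ be the component of $\psi$ orthogonal to $\psi_0$. The free gap gives $\ell^{-2}\|\psi^\perp\|^2+\|\nabla\psi^\perp\|^2\le C\kappa$. The inequality $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ in one variable then gives $\int W|\psi^\perp|^2\le C\ell^2w\kappa$. By the Cauchy--Schwarz inequality,
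\begin{equation}\label{lip}
\int W|\psi|^2\ge(1-\|\psi^\perp\|)V-2\Bigl(V\int W|\psi^\perp|^2\Bigr)^{1/2}\ge V-C\ell\sqrt{Vw\kappa}.
\end{equation}
Adding $\kappa$ and minimizing proves (a). For the ground state, $\kappa\le V-\int W\psi^2\le C\ell w\sqrt\kappa$, which proves (b).

The left hand side of (c) is at least $J-(1-\theta)\kappa$. By \eqref{lip}, it is also at least $J+\theta\kappa-C\ell w\sqrt\kappa$. Combining these with the weights $\theta^2$ and $1-\theta^2$ gives the lower bound
\[
J+(1-\theta)\bigl(\theta\kappa-2C\ell w\sqrt\kappa\bigr)\ge J-C^2\ell^2w^2(1-\theta)/\theta .\qedhere
\]
\end{proof}

The next result says that the energy is a sum over pairs, up to terms that involve three distinct pieces. The absence of terms $w_{ij}^2$ in the error is what makes it of order $z^3$ in section~\ref{s3}.

\begin{Pro}\label{many}
Let $A$ be a family of pieces with lengths in $(\ell,2\ell)$ such that $d_{ij}\ge r$ and $w_{ij}\le\lambda$ for all $i\ne j$. If $Q_i=1$ for all $i$, then
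\[
\Bigl|E(A,Q)-\sum_i\pi^2l_i^{-2}-\sum_{\{i,j\}}J_{ij}\Bigr|\le C\ell^2Y(A),\qquad Y(A)=\sum_i\sum_{j\ne k}w_{ij}w_{ik}.
\]
\end{Pro}

\begin{proof}
Pairs with $w_{ij}=0$ do not interact and are ignored. Let $w_i=\sum_{j\in A}w_{ij}$ and $\theta_{ij}=w_{ij}/\max(w_i,w_j)$, so that $\sum_j\theta_{ij}\le1$. Give the pair $\{i,j\}$ the fraction $\theta_{ij}$ of each of the non negative operators $-\partial_i^2-\pi^2l_i^{-2}$ and $-\partial_j^2-\pi^2l_j^{-2}$. The lower bound then follows from Lemma~\ref{two}(c), because
\[
w_{ij}^2(\theta_{ij}^{-1}-1)\le w_{ij}(w_i-w_{ij})+w_{ij}(w_j-w_{ij}).
\]

For the upper bound, go through the pairs in order of decreasing $w_{ij}$, and select a pair whenever it is disjoint from those already selected. Take the product of the interacting ground states of the selected pairs and of the free ground states of the other pieces. A selected pair contributes exactly $J_{ij}$. By Lemma~\ref{two}(b), all the densities are $O(1/\ell)$. If $\{i,k\}$ is selected, the density in $i$ is within $C\ell^2w_{ik}$ of the free one in $L^1$. By Lemma~\ref{two}(a), a pair $\{i,j\}$ that is not selected thus contributes at most
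\[
J_{ij}+C\ell^2w_{ij}\bigl(w_{ij}+(w_i-w_{ij})+(w_j-w_{ij})\bigr).
\]
Such a pair meets a selected pair of weight at least $w_{ij}$. Hence $w_{ij}\le(w_i-w_{ij})+(w_j-w_{ij})$, and the errors add up to at most $C\ell^2Y(A)$.
\end{proof}

\subsection{Changing the lengths}
Let $\hat J=\min(J,\ell^{-2})$.

\begin{Le}\label{comp}
There are functions $\eps_\ell\ge0$ with $\sup\eps_\ell+\int_0^\infty\eps_\ell=o(\ell^{-3})$ such that, uniformly in $a\ge0$, in the shift $t\in[0,20\log\ell]$ and in $l,l'\in[\ell,\ell+t]$,
\[
(1-o(1))\,\hat J_\ell(a)\le\hat J(l,a,l')\le(1+o(1))\,\hat J_\ell(a+t)+\eps_\ell(a).
\]
\end{Le}

\begin{proof}
If $J\le\ell^{-2}$, a non negative ground state $\psi=f\psi_0$ satisfies $f\le C$. Indeed, the free Dirichlet semigroup dominates the interacting one, so $\psi\le Ce^{\ell^2\Delta}\psi$. It then suffices to expand in sines and to use $|\sin nx|\le n\sin x$ on $[0,\pi]$.

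\emph{Shortening the pieces.} Measure positions from the two facing endpoints, so that $W=U(a+x+y)$. Shorten the pieces by $O(\log\ell)$, keeping $a$ fixed, and use the restriction of $f$ as a trial function. By the concavity of the sine, the new weight $\psi_0^2$ is at most $1+o(1)$ times the old one. The two weights are $o(1)$ apart in $L^1$ and $f$ is bounded, so the new norm is $1+o(1)$. Thus shortening multiplies $\hat J$ by at most $1+o(1)$. This proves the first inequality and reduces the second to $l=l'=\ell+t$.

\emph{Lengthening the pieces.} In $(l,a,l)$ and in $(\ell,a+t,\ell)$, the centers of the pieces are at the same distance. Measure positions from the centers and set $u=x_2-x_1$, $v=x_1+x_2$. The two domains are $\{|u|+|v|<l\}$ and $\{|u|+|v|<\ell\}$, and $W$ is the same function of $u$ on both. Let $b=\log^2\ell$. For $|u|<\ell-b$, the map
\[
\Theta(u,v)=\Bigl(u,\ v\,\frac{\ell-|u|}{l-|u|}\Bigr)
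\]
sends the first domain onto the second, preserves $W$, and satisfies $D\Theta={\rm Id}+O(t/b)$. It also preserves $\psi_0$ up to a factor $1+O(t/b)$. To see this, write
\[
\psi_0=\tfrac2l\sin\theta_+\sin\theta_-,\qquad\theta_\pm=\tfrac\pi2\bigl(1-|u|/l\bigr)(1\pm\eta),\qquad\eta=v/(l-|u|).
\]
At fixed $(u,\eta)$, replacing $l$ by $\ell$ changes both $\theta_\pm$ and $\pi-\theta_\pm$ by factors $1+O(t/b)$. Note also that $\psi_0\le Cb^2\ell^{-3}$ in the corners $|u|\ge\ell-2b$ of either domain.

Assume $J_\ell(a+t)\le\ell^{-2}$, as otherwise there is nothing to prove. Let $\psi=f\psi_0$ be the corresponding ground state. Let $\chi(u)$ be a cut-off equal to $1$ for $|u|\le\ell-2b$ and to $0$ for $|u|\ge\ell-b$, with $|\chi'|\le C/b$. By the eigenvalue equation, the energy of $\chi\psi$, measured as above, is
\[
J_\ell(a+t)\|\chi\psi\|^2+\int|\nabla\chi|^2\psi^2\le J_\ell(a+t)+Cb^4\ell^{-6}.
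\]
Its norm is $1-o(1)$. The trial function $(\chi f)\circ\Theta$ therefore gives
\[
J(l,a,l)\le(1+o(1))J_\ell(a+t)+Cb^4\ell^{-6}.
\]

We use this bound when $w(a)>\ell^{-5/2}$. When $w(a)\le\ell^{-5/2}$, we use the trial function $1$ instead. Through $\Theta$ and Lemma~\ref{two}(a), the region $|u|<\ell-b$ contributes at most $(1+o(1))J_\ell(a+t)$. The corners contribute at most $Cb^5\ell^{-6}\int_a^{a+2l}U\le Cb^5\ell^{-5}w(a)$. So we may take
\[
\eps_\ell(a)=Cb^5\min\bigl(\ell^{-6},\ell^{-7/2}w(a)\bigr),
\]
which has the required properties by \eqref{wint}.
\end{proof}

\subsection{The proof of Proposition~\ref{same}}
On the triangle $0<x_1<x_2<l$, set $u=x_2-x_1$ and $\xi=(x_1+x_2)/2l$. Then $dx_1dx_2=l\,du\,d\xi$ and $|\nabla f|^2\ge2(\partial_uf)^2$, with equality if $f$ depends on $u$ only. Moreover,
\[
\psi_0=\frac8l\,\sin\frac{\pi x_1}l\,\sin\frac{\pi x_2}l\,\sin(\pi\xi)\,\sin\frac{\pi u}{2l}.
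\]
Thus $l^4\psi_0^2\le16\pi^2u^2$, and $l^4\psi_0^2\to16\pi^2u^2\sin^6(\pi\xi)$ locally uniformly. Recall that $\int_0^1\sin^6(\pi\xi)d\xi=5/16$. In \eqref{scat}, one may assume $0\le f\le1$. With such trial functions, dominated convergence gives $\limsup l^3I(l)\le10\pi^2\fa$.

Conversely, let $l^3I(l)$ converge to a finite limit along a sequence, and let $f_l\psi_0$ be non negative ground states. The free gap gives $\|(f_l-1)\psi_0\|\to0$. Along a subsequence, $f_l\to1$ a.e.\ in the variables $(u/l,\xi)$. So, for a.e.\ $\xi$, there is $\eta\in(0,\min(\xi,1-\xi))$ such that $f_l(\eta l,\xi)\to1$. For $u\le\eta l$, one has $l^4\psi_0^2\ge c_\xi u^2$. Set
\[
e_l(\xi)=\int\bigl(2(\partial_uf_l)^2+Uf_l^2\bigr)\,l^4\psi_0^2\,du,\qquad\text{so that}\quad l^3I(l)\ge\int_0^1e_l(\xi)\,d\xi .
\]
Along any subsequence on which $e_l(\xi)$ is bounded, $|f_l(u,\xi)-f_l(\eta l,\xi)|\le C_\xi u^{-1/2}$ for $u\le\eta l$. A further subsequence of $f_l(\cdot,\xi)$ then converges, locally uniformly and weakly in $H^1_{\rm loc}$, to a function admissible in \eqref{scat}. By lower semicontinuity, $\liminf e_l(\xi)\ge32\pi^2\fa\sin^6(\pi\xi)$. Fatou's lemma gives $\lim l^3I(l)\ge10\pi^2\fa$.

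Finally, admissible functions satisfy $u|f(u)-1|^2\le\int_0^\infty f'(v)^2v^2dv$. If $\fa=0$, a minimizing sequence therefore tends to $1$ pointwise. Fatou's lemma then gives $\int_0^\infty u^2U(u)du=0$.\qed

\end{document}
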